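\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cXo}{\mathcal{X}^\circ}
\newcommand{\Lo}{\Lambda^\circ}
\newcommand{\sfan}{\mathbf{\Sigma}}
\newcommand{\Mir}{\mathfrak{M}}
\newcommand{\Wr}{\mathfrak{W}}
\newcommand{\Sh}{\mathit{Sh}}
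\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Perfp}{\mathrm{Perf}_{\mathrm{prop}}}
\newcommand{\CCC}{\mathrm{CCC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}

\title[Compactified Kasteleyn operators]{Compactified Kasteleyn Operators from Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treumann, Williams and Zaslow showed that for a consistent bipartite graph in $T^2$, the mirror of the conjugate Lagrangian restricts on $(\bC^\times)^2$ to the spectral transform. We identify the mirror on the toric compactification, in every rank, and we remove the consistency hypothesis. For any bipartite graph and any complete stacky fan, the conjugate Lagrangian can be positioned so that its partially wrapped mirror is the Kasteleyn operator, extended to a map between sums of line bundles. For the normal fan of the Newton polygon and generic weights, this map resolves a sheaf on the closed spectral curve. For consistent graphs we compute the line bundles for every choice of isotopy and determine the image of the mirror map. We also show that consistency is exactly what makes this map fully faithful.
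\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weighted bipartite graph $\Gamma\subset T^2$ has a Kasteleyn operator, a matrix of Laurent polynomials in two variables. Its determinant cuts out the spectral curve in $T_N=(\bC^\times)^2$, which governs the dimer model on $\Gamma$ \cite{KOS}. Its cokernel is a sheaf on this curve, the spectral transform \cite{KO,GK}. Treumann, Williams and Zaslow \cite{TWZ} recognized this transform as a case of homological mirror symmetry. Here we extend their theorem from $T_N$ to its toric compactifications, and from consistent graphs to all graphs.

Their construction runs as follows. A local system $\cE$ on $\Gamma$ defines a brane on the conjugate Lagrangian $L_\Gamma\subset T^*T^2$, modeled by an alternating sheaf $\cA_\cE$ on $T^2$ \cite{STWZ}. This sheaf is microsupported on the Legendrian lift $\Lambda_\Gamma$ of the zig-zag paths. A complete stacky fan $\sfan$ defines a toric stack $\cX$ and a Legendrian link $\Lo$ with geodesic front. The coherent-constructible correspondence (CCC) identifies sheaves microsupported on $\Lo$ with quasicoherent sheaves on the complement $\cXo$ of the torus-fixed points. When $\Gamma$ is consistent, an isotopy takes $\Lambda_\Gamma$ to $\Lo$ for a suitable $\sfan$, and so $\cA_\cE$ has a mirror on $\cX$. Theorem 5.2 of \cite{TWZ} says that in rank one this mirror restricts on $T_N$ to the spectral transform. It does not say which extension across the boundary occurs.

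For an inconsistent graph the zig-zag paths need not determine the Newton polygon, and in general no such isotopy exists. We can still regard $L_\Gamma$ as an object of the partially wrapped Fukaya category with stop $\Lo$. On sheaves this means applying the left adjoint $\Wr$ of the inclusion $\Sh_{\Lo}(T^2)\subset\Sh(T^2)$ \cite{Kuo,GPS}. Each contact isotopy $\phi$, with quantization $G_\phi$, thus defines a mirror map
\[
\Mir_\phi:\ \Loc(\Gamma)\xrightarrow{\cA}\Sh(T^2)\xrightarrow{G_\phi}\Sh(T^2)\xrightarrow{\Wr}\Sh_{\Lo}(T^2)\xrightarrow{\CCC^{-1}}\QCoh(\cXo).
\]
If $\phi$ takes $\Lambda_\Gamma$ to $\Lo$, then $\Wr$ changes nothing and this is the map of \cite{TWZ}.

On the algebraic side, a \emph{height function} $h$ assigns a line bundle on $\cX$ to each vertex in such a way that the Kasteleyn operator extends to a map
\[
K^h_\cE:\ \bigoplus_b\cE_b\otimes\cO(-h(b))\longrightarrow\bigoplus_w\cE_w\otimes\cO(-h(w)).
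\]
We view this as a complex in degrees $-1$ and $0$. We call $h$ \emph{tight} if for generic weights the determinant vanishes identically on no boundary divisor. Let $P$ be the Newton polygon of the perfect matchings of $\Gamma$. A rank $r$ local system is \emph{nondegenerate} if its Kasteleyn determinant has Newton polygon $rP$, as is the case generically.

\begin{theorem}[cf.\ Section \ref{sec:cuts}]\label{thm:main}
Let $\Gamma\subset T^2$ be any bipartite graph and $\sfan$ any complete stacky fan.
\begin{enumerate}
\item There are a contact isotopy $\phi$ and a height function $h$ such that $\Mir_\phi(\cE)\cong K^h_\cE|_{\cXo}$, naturally in $\cE\in\Loc(\Gamma)$. If $\Gamma$ has a perfect matching, $h$ can be taken to be tight.
\item Suppose that $P$ has nonempty interior and that the fan refines its inward normal fan. Then for \emph{every} tight $h$ there is a $\phi$ with the following property. For all nondegenerate $\cE$, of any rank, $\Wr G_\phi\cA_\cE$ is constructible and its mirror on the complete stack $\cX$ is $\cok K^h_\cE$. This is a pure sheaf supported on the closure of the spectral curve.
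\end{enumerate}
\end{theorem}

The proof moves the stop rather than the graph. We show that the mirror of any sheaf is computed by its compactly supported cohomology on half-planes bounded by the stop, in any isotopic position. We then replace the zig-zag paths by curves that cross edges of $\Gamma$ in one direction only, and uncross these curves until they form a consistent link.

For degenerate $\cE$ the support of $K^h_\cE$ meets a fixed point, so nondegeneracy cannot be dropped from (2). Part (1) still applies to such $\cE$, but it is a statement on $\cXo$. We do not treat wrapping relative to the larger, singular Legendrian attached to $\cX$.

\subsection*{Consistent graphs}
In the setting of \cite{TWZ} no wrapping is needed, and we can say more. Each region $R$ cut out by the zig-zag paths has a divisor $d(R)$ recording its position among them. This is a form of Fock's discrete Abel map \cite{Foc}. An isotopy from $\Lambda_\Gamma$ to $\Lo$ fixes the additive constant in $d$.

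\begin{theorem}[cf.\ Section \ref{sec:abel}]\label{thm:consistent}
Let $\Gamma$ be a consistent dimer model with stacky fan $\sfan$, and let $\phi$ be any contact isotopy taking $\Lambda_\Gamma$ to $\Lo$.
\begin{enumerate}
\item The mirror of $\cA_\cE$ on $\cX$ is $K^h_\cE$ for every $\cE\in\Loc(\Gamma)$. Here $h(w)=d(w)$ and $h(b)=d(b)+\sum D_\rho$, summed over the directions $\rho$ of the zig-zag paths around $b$.
\item The functor $\cE\mapsto\cok K^h_\cE$ is an equivalence from finite rank local systems on $\Gamma$ to the category of coherent sheaves $F$ on $\cX$ which vanish near the fixed points and satisfy
\[
H^\bullet(\cX,F(d(f)))=0\quad\text{for every face $f$ of $\Gamma$.}
\]
\end{enumerate}
\end{theorem}

One might hope that full faithfulness survives in Theorem \ref{thm:main}. It does not.

\begin{theorem}[cf.\ Section \ref{sec:abel}]\label{thm:sharp}
For a dimer model whose Newton polygon has nonempty interior, the following are equivalent.
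\begin{enumerate}
\item $\Gamma$ is consistent.
\item $\Lambda_\Gamma$ is Legendrian isotopic to $\Lo$ for some $\sfan$.
\item For some $\sfan$ and $\phi$, the map $\Mir_\phi$ takes the nondegenerate rank one local systems fully faithfully into $\Perfp(\cXo)$.
\end{enumerate}
\end{theorem}

Remark 5.4 of \cite{TWZ} proposes to obtain line bundles at the vertices from an equivalence between sheaf categories of two singular Legendrians, and asks whether this is always possible. Proposition \ref{prop:question} shows that it is not, unless $P$ is a triangle or a parallelogram.

\subsection*{Further context}
On the open torus, Kuo and Williams \cite{KW} have extended the theorem of \cite{TWZ} to arbitrary graphs and to free resolutions in any dimension, using the fully wrapped category. Our subject is the boundary, which that category does not see. Graber, Hu and Zaslow \cite{GHZ} use the mirror correspondence for consistent graphs to count curves.

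For consistent graphs, the extension of the Kasteleyn operator by the Abel map is not new: see \cite{GI,GGK}. What is new in Theorem \ref{thm:consistent}(1) is that this extension is the mirror. In rank one the spectral transform is known to be birational \cite{Foc,GGK}, and Theorem \ref{thm:consistent}(2) refines this to all ranks and all spectral curves. Its proof uses a description of stalks by line bundles which is known for the geodesic stop \cite{Zho,FS}. Loops of stops acting by line bundles appear in \cite[Prop.~6.1]{TWZ} and \cite{She}. Our uncrossing argument adapts the exchange arguments for curves on surfaces in \cite{FHS,HS}. Theorem \ref{thm:sharp} relies on a theorem of Beil, Ishii and Ueda \cite{BIU}, which is used nowhere else.

\subsection*{Organization}
Section \ref{sec:ccc} gives a formula for $\CCC^{-1}\circ\Wr$, and Section \ref{sec:isotopy} transports it along isotopies. Section \ref{sec:kasteleyn} treats alternating sheaves and height functions. Theorem \ref{thm:main} is proved in Section \ref{sec:cuts}, and the results on consistency in Section \ref{sec:abel}.

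\subsection*{Notation}
Let $M\cong\bZ^2$ and $N$ be dual lattices, $p:M_\bR\to T^2=M_\bR/M$ the projection, and $T_N=\operatorname{Spec}\bC[M]$. We orient $T^2$. A complete stacky fan \cite{BCS} is a complete fan in $N_\bR$ with a nonzero lattice vector $\beta_\rho$ on each ray $\rho$. The smooth stack $\cX$ has prime boundary divisors $D_\rho$, with $\operatorname{div}\chi^m=\sum\langle m,\beta_\rho\rangle D_\rho$. We write $\Perfp$ for perfect complexes with proper support.

Categories of sheaves and functors between them are derived unless we speak of coherent sheaves or of local systems of a given rank. We write $\Sh(Y)$ for sheaves of complex vector spaces on $Y$, and $\Sh_\Lambda(Y)$ for those whose microsupport at infinity lies in $\Lambda\subset T^\infty Y$. A superscript $c$ means constructible. Following \cite{KS}, the constant sheaf $\bC_U$ on an open set, extended by zero, has outward microsupport. A co-oriented curve is oriented so that its co-orientation points left.

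\section{Half-planes and the coherent-constructible correspondence}\label{sec:ccc}

In this section we give a formula for the inverse of the CCC which applies to every sheaf on $T^2$. We begin with the coherent side.

The stack $\cXo$ is covered by the charts $U_\rho=T_N\cup(D_\rho\cap\cXo)$, any two of which meet in $T_N$. Let $J$ be the poset consisting of the pairs $(\rho,n)$ with $n\in\bZ$ and an element $\infty$, ordered by $(\rho,n)<(\rho,n+1)<\infty$. Let $M$ act on $J$ by fixing $\infty$ and by $(\rho,n)+m=(\rho,n+\langle m,\beta_\rho\rangle)$. An object $F\in\QCoh(\cXo)$ defines a $J$-diagram
\[
F_{\rho,n}=\Gamma(U_\rho,F(nD_\rho)),\qquad F_\infty=\Gamma(T_N,F),
\]
and multiplication by $\chi^{-m}$ gives isomorphisms $F_j\to F_{j+m}$. By the Cox presentation of the charts and Zariski descent, this identifies $\QCoh(\cXo)$ with the $M$-equivariant $J$-diagrams of complexes for which $\operatorname{colim}_nF_{\rho,n}\cong F_\infty$ for all $\rho$.

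\begin{example}\label{ex:line}
Let $O$ be an $M$-orbit in $M_\bR$, with functions $h_\rho:O\to\bZ$ satisfying $h_\rho(v+m)=h_\rho(v)+\langle m,\beta_\rho\rangle$. Let $F_\infty$ have basis $O$, and let $F_{\rho,n}$ be spanned by the points with $h_\rho\le n$. Fix $v\in O$ and put $h(v)=\sum h_\rho(v)D_\rho$. Then $v+m\mapsto\chi^{-m}$ identifies $F$ with $\cO(-h(v))$.
\end{example}

By a \emph{half-plane} we mean a component of the complement of a smooth, properly embedded line in $M_\bR$.

\begin{definition}
An \emph{arrangement} for $\sfan$ is a family $H$ of half-planes $H_{\rho,n}$ such that $\overline H_{\rho,n}\subset H_{\rho,n+1}$ and $H_j+m=H_{j+m}$, and whose inward conormals are disjoint. These conormals descend to a Legendrian link $\Lambda_H\subset T^\infty T^2$. We set $H_\infty=M_\bR$.
\end{definition}

The boundary of $H_{\rho,n}$ is periodic, so it stays at bounded distance from $\rho^\perp$. It follows that $\bigcup_nH_{\rho,n}=M_\bR$. Hence
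\[
\Phi_H(\cF)_j:=\Gamma_c(H_j,p^*\cF)=\Gamma(T^2,\cF\otimes p_!\bC_{H_j})
\]
defines a colimit-preserving functor $\Phi_H:\Sh(T^2)\to\QCoh(\cXo)$. \emph{Renumbering} $H$ by $n\mapsto n+k_\rho$ tensors $\Phi_H$ with $\cO(\sum k_\rho D_\rho)$. The basic example is the straight arrangement
\[
H^0_{\rho,n}=\{x:\langle x,\beta_\rho\rangle<n+1\}.
\]
Its link is $\Lo$, denoted $\Lambda_{\sfan^\circ}$ in \cite{TWZ}.

Let $\Theta'_{\rho,n}$ and $\Theta'_\infty$ be the pushforwards to $\cXo$ of $\cO_{U_\rho}(nD_\rho)$ and $\cO_{T_N}$. Put $C_{\rho,n}=\{x:\langle x,\beta_\rho\rangle>-n\}$, $C_\infty=M_\bR$, and $\Theta_j=p_!\bC_{C_j}[2]$. We use the CCC in the following form; see also \cite[Thm.~2.4]{TWZ}.

\begin{theorem}[\cite{FLTZ,Kuw}]\label{thm:ccc}
There is an equivalence $\CCC:\QCoh(\cXo)\to\Sh_{\Lo}(T^2)$ which takes the diagram $\Theta'$ to the diagram $\Theta$, and multiplication by $\chi^m$ to translation by $m$. It identifies $\Perfp(\cXo)$ with $\Sh^c_{\Lo}(T^2)$. The mirror of $\CCC(F)$ on the complete stack $\cX$ is the pushforward of $F$.
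\end{theorem}

The subcategory $\Sh_{\Lo}(T^2)$ is closed under limits and colimits, and its inclusion has a left adjoint $\Wr$ \cite{Kuo}.

\begin{proposition}\label{prop:formula}
There is an isomorphism of functors $\CCC^{-1}\circ\Wr\cong\Phi_{H^0}$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{H^0}$. We have
\[
\Phi(\Theta_i)_j=\bigoplus_{m\in M}\Gamma_c\big(H^0_j\cap(C_i-m),\bC[2]\big).
\]
Each intersection is open and convex. When it is nonempty it contributes a copy of $\bC$ in degree zero, which we label $\chi^m$. It is empty exactly when $i=(\rho,n')$ and $j=(\rho,n)$ have the same ray and $\langle m,\beta_\rho\rangle<-n-n'$. So $\Phi(\Theta_i)_j=(\Theta'_i)_j$ as subspaces of $\bC[M]$, compatibly with the structure maps in both indices.

A colimit-preserving endofunctor $E$ of $\QCoh(\cXo)$ is given by a kernel on $\cXo\times\cXo$ \cite[Thm.~1.2]{BFN}, and the diagram of this kernel is $(i,j)\mapsto E(\Theta'_i)_j$. Thus $\Phi\circ\CCC$ has the same kernel as the identity.

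It remains to show that $\Phi$ kills the cone $\mathcal N$ of $\cF\to\Wr\cF$. This cone has no morphisms to objects of $\Sh_{\Lo}(T^2)$. By Verdier duality, the linear dual of $\Phi(\mathcal N)_j$ is $\Hom(\mathcal N,p_*\bC_{\overline{H^0_j}}[2])$. The target is locally a product of sheaves microsupported on $\Lo$, so this vanishes.
\end{proof}

\section{From half-planes to contact isotopies}\label{sec:isotopy}

We now show that Proposition \ref{prop:formula} holds for every position of the stop.

Let $\phi=\{\phi_t\}$ be a contact isotopy of $T^\infty Y$. By \cite[Thm.~3.7, Prop.~3.12]{GKS}, a sheaf on $Y$ extends uniquely to a sheaf on $Y\times[0,1]$ whose nonzero microsupport lies in the trace of $\phi$. Restriction to time one gives an autoequivalence $G_\phi$ of $\Sh(Y)$ which moves microsupports by $\phi_1$. Its kernel is likewise characterized by its microsupport. Uniqueness has three consequences.
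\begin{itemize}
\item $G_\phi$ fixes local systems.
\item If $Y=T^2$ and $\tilde\phi$ is the lift of $\phi$ to $M_\bR$, then $G_{\tilde\phi}$ commutes with translations by $M$, and $p_!G_{\tilde\phi}\cong G_\phi p_!$.
\item The transposed kernel quantizes $\psi_t=a\phi_t^{-1}a$, where $a$ is the antipodal map. Hence
\begin{equation}\label{eq:transpose}
\Gamma(T^2,G_\phi\cF\otimes\cG)\cong\Gamma(T^2,\cF\otimes G_\psi\cG).
\end{equation}
\end{itemize}
We also use freely that isotopies of compact Legendrians extend to contact isotopies.

\begin{proposition}\label{prop:transport}
Let $H$ be an arrangement and $\phi$ a contact isotopy with $\phi_1(\Lambda_H)=\Lo$. After renumbering $H$,
\[
\CCC^{-1}\circ\Wr\circ G_\phi\cong\Phi_H
\]
as functors on $\Sh(T^2)$. If one such $\phi$ exists, then every numbering of $H$ arises from some $\phi$.
\end{proposition}

\begin{proof}
For $j\ne\infty$, let $H'_j$ be the half-plane of $H$ whose inward conormal is taken by $\tilde\phi_1$ to that of $H^0_j$. Then $\cG_j=G_{\tilde\psi}\bC_{H^0_j}$ is microsupported on the outward conormal of $H'_j$. Such a sheaf is constant on $H'_j$ and on its closed complement $Z$. So there is a triangle
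\[
V\otimes\bC_{H'_j}\to\cG_j\to V'\otimes\bC_Z
\]
for some complexes $V$ and $V'$. Since $G_{\tilde\psi}$ is an equivalence fixing $\bC_{M_\bR}$, we get
\[
V'=\Hom(\bC_{M_\bR},\cG_j)=\Hom(\bC_{M_\bR},\bC_{H^0_j})=0,
\qquad
V^\vee=\Hom(\cG_j,\bC_{M_\bR})=\Hom(\bC_{H^0_j},\bC_{M_\bR})=\bC.
\]
Thus $G_{\tilde\psi}$ takes the inclusion $\bC_{H^0_j}\subset\bC_{M_\bR}$ to the inclusion $\bC_{H'_j}\subset\bC_{M_\bR}$. A diagram of subsheaves carries no further data, so $G_{\tilde\psi}$ takes the equivariant diagram $\bC_{H^0}$ to $\bC_{H'}$.

In particular $j\mapsto H'_j$ is equivariant and order-preserving. A half-plane $U$ of an arrangement determines its ray, since $U\subset U+m$ exactly when $\langle m,\beta_\rho\rangle\ge0$. Hence $H'$ is a renumbering of $H$. Now \eqref{eq:transpose} gives $\Phi_{H^0}\circ G_\phi\cong\Phi_{H'}$, and Proposition \ref{prop:formula} applies.

To shift the numbering on a single ray $\rho$, follow $\phi$ by the loop of $\Lo$ which translates each line $\partial H^0_{\rho,n}$ to $\partial H^0_{\rho,n+1}$, or by its inverse.
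\end{proof}

Taking $H=H^0$ shows that every Legendrian loop of $\Lo$ acts on $\QCoh(\cXo)$ by tensoring with a line bundle.

Two oriented lines form a \emph{parallel bigon} if they pass through two common points in the same order. A link with generic immersed front is \emph{consistent} if the components of its front lift to embedded lines in $M_\bR$, no two of which form a parallel bigon. Two such lines with the same direction have a common period, so they are disjoint. Hence a consistent link whose directions positively span the plane is $\Lambda_H$ for an arrangement $H$. The lattice length of $\beta_\rho$ is the number of components with direction $\rho$.

\begin{proposition}[{\cite[Prop.~3.5]{TWZ}}]\label{prop:straighten}
If $H$ is an arrangement for $\sfan$ and $\Lambda_H$ is consistent, then $\Lambda_H$ is Legendrian isotopic to $\Lo$.
\end{proposition}

\section{Kasteleyn operators on toric stacks}\label{sec:kasteleyn}

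Let $\Gamma\subset T^2$ be any finite embedded bipartite graph, and $\widetilde\Gamma=p^{-1}(\Gamma)$. We call $\Gamma$ a \emph{dimer model} if its faces are discs and it has no univalent vertices. An object $\cE$ of $\Loc(\Gamma)$ consists of perfect complexes $\cE_v$ at the vertices and a quasi-isomorphism $\cE(e):\cE_b\to\cE_w$ for each edge $e$ from a black vertex $b$ to a white vertex $w$. Kasteleyn signs act by an autoequivalence of $\Loc(\Gamma)$, and we absorb them into $\cE$.

The zig-zag paths cross once on each edge. They cut $T^2$ into a disc $B_b$ around each black vertex, a disc $W_w$ around each white vertex, and a null region in each face. The link $\Lambda_\Gamma$ co-orients them into the black regions and out of the white ones. We call $\Gamma$ consistent if $\Lambda_\Gamma$ is.

Put $\cB_b=\bC_{\overline B_b}$ and $\cW_w=\bC_{W_w}[2]$. As $\cW_w$ is the Verdier dual of $\bC_{\overline W_w}$, the complex $\Hom(\cB_b,\cW_w)$ is dual to $\Gamma(\overline B_b\cap\overline W_w,\bC)$. It therefore has a basis $u_e$ indexed by the edges from $b$ to $w$. Each $u_e$ induces the identity of $\bC$ on global sections. The alternating sheaf of $\cE$ is
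\[
\cA_\cE=\operatorname{Cone}\Big(\sum_e\cE(e)\otimes u_e:\ \bigoplus_b\cE_b\otimes\cB_b\to\bigoplus_w\cE_w\otimes\cW_w\Big).
\]

\begin{proposition}[{\cite[\S4]{STWZ}; see also \cite{GKo}}]\label{prop:alt}
The functor $\cE\mapsto\cA_\cE$ is an equivalence from $\Loc(\Gamma)$ to the full subcategory of $\Sh^c_{\Lambda_\Gamma}(T^2)$ of sheaves that vanish on the null regions.
\end{proposition}

The rank plays no role here. The sheaves $\cB_b[1]$ and $\cW_w$ have the same morphisms as the simple representations of the quiver $\Gamma$, and they generate every sheaf in this subcategory. The microsupport condition at the crossing on $e$ says that $\cE(e)$ is invertible.

The Kasteleyn operator is the map $K_\cE:\bigoplus\cE_b\to\bigoplus\cE_w$ with entries $\cE(e)$, the sums being over the vertices of $\widetilde\Gamma$. It is $\bC[M]$-linear, with $\chi^{-m}$ acting as translation by $m$. Choose a lift of each vertex. An edge $e$ then lifts to an edge from $b$ to $w-m_e$, and it contributes $\cE(e)\chi^{m_e}$ to the matrix of $K_\cE$. For a perfect matching $\mu$ put $m_\mu=\sum_{e\in\mu}m_e$. The Newton polygon $P$ is the convex hull of the $m_\mu$.

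If $\cE$ has rank $r$, each term of $\det K_\cE$ defines an $r$-regular bipartite multigraph. By K\H{o}nig's theorem \cite[Ch.~20]{Sch} this is a sum of $r$ perfect matchings. So the Newton polygon of $\det K_\cE$ lies in $rP$. Equality holds for sums of generic rank one systems, so nondegeneracy is generic.

\begin{definition}
A \emph{height function} $h$ consists of integer-valued functions $h_\rho$ on the vertices of $\widetilde\Gamma$ such that $h_\rho(v+m)=h_\rho(v)+\langle m,\beta_\rho\rangle$ and
\[
c_\rho(e):=h_\rho(b)-h_\rho(w)\ge0\quad\text{for each edge $e=bw$ of }\widetilde\Gamma.
\]
It is \emph{tight} if each $c_\rho$ vanishes on some perfect matching of $\Gamma$.
\end{definition}

The vertices with $h_\rho\le n$ span a subcomplex of the cone of $K_\cE$. By Example \ref{ex:line}, these subcomplexes form the diagram of a complex on $\cXo$. It is the restriction of the complex $K^h_\cE$ on $\cX$ from the introduction, in which the entry of $e$ vanishes to order $c_\rho(e)$ along $D_\rho$.

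Put $a_\rho=\sum_bh_\rho(b)-\sum_wh_\rho(w)$, summed over the chosen lifts. For every perfect matching $\mu$,
\begin{equation}\label{eq:tight}
0\le\sum_{e\in\mu}c_\rho(e)=a_\rho+\langle m_\mu,\beta_\rho\rangle.
\end{equation}
Thus $a_\rho\ge-\min_P\beta_\rho$, with equality for all $\rho$ exactly when $h$ is tight.

Height functions always exist: take any equivariant functions and add a large constant on the black vertices. If $\Gamma$ has a perfect matching, tight ones exist by Egerv\'ary's theorem \cite[Ch.~17]{Sch}. This theorem says that integer edge costs can be modified by integer vertex potentials so as to be nonnegative and to vanish on a perfect matching.

\begin{lemma}\label{lem:pure}
Let $h$ be tight and let $\cE$ have rank $r$. Suppose $P$ has nonempty interior and the fan refines its inward normal fan. Then $K^h_\cE$ is invertible at every fixed point if and only if $\cE$ is nondegenerate. In that case $K^h_\cE$ is injective, and its cokernel is pure and supported on the closure of the spectral curve.
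\end{lemma}

\begin{proof}
The determinant of $K^h_\cE$ is $\det K_\cE$, regarded as a section of $\cO(r\sum a_\rho D_\rho)$. By tightness the polygon of this divisor is $rP$. Each vertex of $rP$ minimizes the two generators of some two-dimensional cone, and each such cone arises from a vertex. The value of the section at the fixed point of the cone is the coefficient of that vertex. This proves the first claim. Every $D_\rho$ contains a fixed point, so in the nondegenerate case the zero locus contains no $D_\rho$. A torsion sheaf on a smooth surface with a two-term locally free resolution is pure.
\end{proof}

Let $\Gamma_\rho$ be the union of the perfect matchings that minimize $\langle m_\mu,\beta_\rho\rangle$. By \eqref{eq:tight}, $h$ is tight exactly when each $h_\rho$ is constant on the components of $\widetilde\Gamma_\rho=p^{-1}(\Gamma_\rho)$. Call two tight height functions \emph{equivalent} if, for each $\rho$, they agree on the unbounded components of $\widetilde\Gamma_\rho$.

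\begin{lemma}\label{lem:equiv}
If $h$ and $h'$ are equivalent and $\cE$ is nondegenerate, then $K^h_\cE$ and $K^{h'}_\cE$ are naturally isomorphic in $\QCoh(\cXo)$.
\end{lemma}

\begin{proof}
Pointwise minima and maxima of tight height functions are tight height functions. Comparing both functions with their minimum, we may assume $h'\le h$. Interpolate by the functions $\max(h'_\rho,h_\rho-k)$, one ray at a time. This reduces us to the case where only $h_\rho$ changes, and $h_\rho-h'_\rho$ is the indicator function of a periodic union $S$ of bounded components of $\widetilde\Gamma_\rho$.

Now $K^h_\cE$ is a subcomplex of $K^{h'}_\cE$. The quotient is the submatrix $Q$ of $K^{h'}_\cE|_{D_\rho}$ on the vertices of $S/M$. We show that $Q$ is invertible on $D_\rho\cap\cXo$.

Only edges with $c'_\rho(e)=0$ contribute to $K^{h'}_\cE|_{D_\rho}$. Each term of its determinant is a sum of perfect matchings on which $c'_\rho$ vanishes, so it uses only edges of $\Gamma_\rho$. The same holds for $\det Q$, since a perfect matching of $S/M$ can be completed to one of $\Gamma$ by edges of $\Gamma_\rho$. For a component $C$ of $\Gamma_\rho$, let $\delta_C$ be the determinant formed from the edges of $C$. Up to sign, the full determinant is $\prod_C\delta_C$, and $\det Q$ is the product over the components in $S/M$.

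The full determinant is nonzero by tightness and nondegeneracy, so every $\delta_C$ is nonzero. If $C$ has bounded lifts, we may choose the lifts of its vertices in a single component. Its edges then have $m_e=0$, so $\delta_C$ is a constant. Hence $\det Q$ is a unit.
\end{proof}

The next lemma connects the two sides. In it, $B$ and $W$ denote lifts of the black and white regions to $M_\bR$.

\begin{lemma}\label{lem:compute}
Let $H$ be an arrangement such that, for all $j$, $B$ and $W$,
\begin{enumerate}
\item either $W\subset H_j$ or $W\cap H_j=\emptyset$;
\item either $\overline B\subset H_j$ or $\Gamma_c(\overline B\cap H_j,\bC)=0$.
\end{enumerate}
Let $h_\rho(w)$ and $h_\rho(b)$ be the least $n$ for which $H_{\rho,n}$ contains $W_w$ and $\overline B_b$, respectively. Then $h$ is a height function, and $\Phi_H(\cA_\cE)\cong K^h_\cE|_{\cXo}$ naturally in $\cE$.
\end{lemma}

\begin{proof}
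An open set containing $\overline B$ meets every adjacent white region. So (1) gives $c_\rho\ge0$.

Each lift of a vertex $v$ contributes a copy of $\bC$ in degree zero to $\Phi_H(\cB_v)_\infty$ or $\Phi_H(\cW_v)_\infty$. By (1) and (2), the term at $(\rho,n)$ is the span of the lifts with $h_\rho\le n$. Example \ref{ex:line} gives $\Phi_H(\cB_b)=\cO(-h(b))$ and $\Phi_H(\cW_w)=\cO(-h(w))$. A map of line bundles is determined on $T_N$. There $\Phi_H(u_e)$ sends each lift of $b$ to the lift of $w$ joined to it by $e$. Now apply $\Phi_H$ to the cone defining $\cA_\cE$.
\end{proof}

\section{Cut systems and the mirror map}\label{sec:cuts}

To prove Theorem \ref{thm:main} we need an arrangement that satisfies Lemma \ref{lem:compute} and has a consistent link. We will construct it by uncrossing the level curves of a height function. Exchanging the two sides of a bigon only makes sense on $T^2$ if they are shorter than a period, so we first show that such bigons can be found.

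\begin{lemma}\label{lem:short}
Let $\gamma,\gamma'\subset T^2$ be transverse, oriented, essential simple closed curves. Suppose that lifts $\ell$ and $\ell'$ of them form a parallel bigon. Then $\ell$ and $\ell'$ form a parallel bigon each of whose two sides projects injectively to $T^2$.
\end{lemma}

\begin{proof}
Let $\alpha\subset\ell$ and $\alpha'\subset\ell'$ be the sides of the given bigon. Let $U$ be the closed half-plane to the left of $\ell$, and $V$ the one to the right of $\ell'$. At the initial point of the bigon, the quadrant between $\alpha$ and $\alpha'$ is either that of $U\cap V$ or the opposite one. The loop $\alpha-\alpha'$ therefore has different winding numbers around these two quadrants. So one of them lies in a bounded component of $M_\bR\smallsetminus(\ell\cup\ell')$. After exchanging $\ell$ and $\ell'$ if necessary, $U\cap V$ has a compact component $C$.

Let $s$ be the primitive period of $\ell$, directed along $\ell$. Since $\gamma'$ is simple, $V$ and $V+s$ are nested. Hence so are $U\cap V$ and $(U\cap V)+s$. If $C$ met $C+s$, one would contain the other, contradicting compactness. So $C$ and $C+s$ are disjoint.

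Suppose $q<q'$ are corners of $C$ with $q+s\le q'$ in the order of $\ell$. A path in $C$ from $q$ to $q'$ and its translate by $s$ both lie in $U$, and their endpoints interlace or overlap. They must meet, which is a contradiction. Thus the arc of $\ell$ between any two corners of $C$ projects injectively. The same argument applies to $\ell'$.

Finally, go around a boundary circle of $C$, keeping $C$ on the left. The sides on $\ell$ are traversed forwards and those on $\ell'$ backwards. The position of the corners along $\ell$ cannot increase at every step. So some side on $\ell'$ goes backwards in the order of $\ell$ as well. Its endpoints are the corners of the required bigon.
\end{proof}

\begin{proposition}\label{prop:uncross}
Let $h$ be a height function. There is an arrangement $H$ with $\Lambda_H$ consistent, such that each $\partial H_j$ avoids the vertices and crosses edges of $\widetilde\Gamma$ only transversely, from outside to inside in the direction from black to white. Put $h'_\rho(v)=\min\{n:v\in H_{\rho,n}\}$. We can choose $H$ so that $h'$ is tight if $h$ is, and so that $h'$ is equivalent to $h$ if in addition $P$ has nonempty interior.
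\end{proposition}

\begin{proof}
A \emph{cut system} consists of the following data for each ray $\rho$.
\begin{itemize}
\item An oriented immersed multicurve $\gamma_\rho\subset T^2$ which has the white end on its left wherever it crosses an edge.
\item A locally constant function $h_\rho:M_\bR\smallsetminus p^{-1}(\gamma_\rho)\to\bZ$ which drops by one from the right to the left of each strand, and satisfies $h_\rho(x+m)=h_\rho(x)+\langle m,\beta_\rho\rangle$.
\end{itemize}
We require $\Gamma$ and all the curves to be in general position. The restriction of a cut system to the vertices is a height function, and $\gamma_\rho$ crosses $e$ exactly $c_\rho(e)$ times.

Every height function arises in this way. Extend $h_\rho$ to a smooth equivariant real function which is monotone along edges. Take its level curves at $\theta+\bZ$ for a generic $\theta\in(0,1)$, and perturb them.

Starting from a cut system for $h$, we apply the first available move from the following list.
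\begin{enumerate}
\item[(a)] If some $\gamma_\rho$ has a self-crossing, smooth it compatibly with orientations. This does not change the values at the vertices.
\item[(b)] If some $\gamma_\rho$ has a contractible component, or two essential components of opposite classes, delete that component or pair. The deleted curves bound, so $h_\rho$ is corrected by a periodic function.
\item[(c)] If lifts of components of $\gamma_\rho$ and $\gamma_{\rho'}$ form a parallel bigon, choose one as in Lemma \ref{lem:short}, with sides $\alpha$ and $\alpha'$. Exchange $p(\alpha)$ and $p(\alpha')$ between the two multicurves and round the corners. Let $\omega$ be the winding number function of $\alpha-\alpha'$. Add $\sum_m\omega(\,\cdot+m)$ to $h_\rho$ and subtract it from $h_{\rho'}$.
\end{enumerate}
Each move produces a cut system, since no new crossing with an edge is created. Moves (a) and (c) lower the total number of crossings of $\bigcup_\rho\gamma_\rho$. Move (b) does not raise it, and lowers the number of components. So the process stops.

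At the end, each $\gamma_\rho$ is a union of disjoint essential curves with the same orientation. Let $H_{\rho,n}$ be the half-plane to the left of the line separating $h_\rho=n$ from $h_\rho=n+1$. This is an arrangement, and its link is consistent because (c) is unavailable.

Suppose $h$ is tight. Move (b) does not increase $c_\rho$, so it preserves tightness. Move (c) preserves $a_\rho+a_{\rho'}$. By \eqref{eq:tight} neither summand can decrease, so neither changes. Hence the height function stays tight, and at every stage $\gamma_\rho$ is disjoint from $\Gamma_\rho$.

Suppose also that $P$ has nonempty interior. Then (b) never deletes a pair. To see this, fix a perfect matching $\mu\subset\Gamma_\rho$. Each component of $\gamma_\rho$ misses $\mu$ and crosses all edges with the same sign. Its intersection numbers with the cycles $\mu'-\mu$ therefore have that sign, for all perfect matchings $\mu'$. If two essential components had opposite classes, these numbers would all vanish and $P$ would lie in a line.

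It follows that each change in $h_\rho$ is, up to sign, the sum of the translates of the winding number function of a loop in $M_\bR$. This loop lies over the union of the old and the new $\gamma_\rho$, so it misses $\widetilde\Gamma_\rho$. Its winding number is thus zero on each unbounded component of $\widetilde\Gamma_\rho$. Hence $h'$ is equivalent to $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a height function $h$, tight if $\Gamma$ has a perfect matching; in (2), take the given one. Let $H$ and $h'$ be as in Proposition \ref{prop:uncross}.

The zig-zag paths are defined only up to isotopy of $T^2$, and the contact lift of such an isotopy can be absorbed into $\phi$. We may therefore take each white region so small that it misses the front of $\Lambda_H$. We may also take each black region to be a thin star along the incident edges, whose arms the front cuts transversely.

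Condition (1) of Lemma \ref{lem:compute} is then clear. If $b\in H_j$, no edge at $b$ leaves $H_j$, so $\overline B_b\subset H_j$. If $b\notin H_j$, then $\overline B_b\cap H_j$ is a disjoint union of tips of arms. Each tip is a closed disc with a closed boundary arc removed, so it has no compactly supported cohomology. This gives condition (2), and $\Phi_H(\cA_\cE)\cong K^{h'}_\cE|_{\cXo}$.

By Propositions \ref{prop:straighten} and \ref{prop:transport} there is a contact isotopy $\phi$ with
\[
\Mir_\phi(\cE)\cong\Phi_H(\cA_\cE)\cong K^{h'}_\cE|_{\cXo}.
\]
This proves (1).

In case (2), $h'$ is equivalent to $h$. So for nondegenerate $\cE$, Lemma \ref{lem:equiv} gives $\Mir_\phi(\cE)\cong K^h_\cE|_{\cXo}$. By Lemma \ref{lem:pure}, this has proper support and its pushforward to $\cX$ is the pure sheaf $\cok K^h_\cE$. Theorem \ref{thm:ccc} completes the proof.
\end{proof}

\begin{example}
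Take the hexagonal dimer model with two vertices and double one edge. There are now only two zig-zag paths, of opposite classes, so they define no complete fan. The Newton polygon is still the standard triangle, and $\cX=\mathbb P^2$ for its normal fan. If the edge weights are $s,s',t,u$, a tight extension of the Kasteleyn operator is
\[
(s+s')x_0+tx_1+ux_2:\ \cO(-1)\to\cO.
\]
For $s+s'\ne0$, Theorem \ref{thm:main} identifies the mirror with the structure sheaf of this line. It depends on $s$ and $s'$ only through their sum.
\end{example}

\section{Consistency and the discrete Abel map}\label{sec:abel}

Let $\Gamma$ be a consistent dimer model. Its zig-zag paths define a complete stacky fan, whose underlying fan is normal to $P$ \cite[\S4]{TWZ}, \cite{Gul}. We have $\Lambda_\Gamma=\Lambda_H$ for an arrangement $H$. Fix a contact isotopy $\phi$ taking $\Lambda_\Gamma$ to $\Lo$, and number $H$ as in Proposition \ref{prop:transport}. For a component $R$ of the complement of the lifted zig-zag paths, set
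\[
d(R)=\sum_\rho\min\{n:R\subset H_{\rho,n}\}\,D_\rho.
\]
We write $d(b)$, $d(w)$ and $d(f)$ for its values on lifts of vertices and faces. The line bundle $\cO(d(R))$ is independent of the lift up to isomorphism.

\begin{lemma}\label{lem:oneside}
Each line $\ell=\partial H_j$ contains at most one side of each black region $B$.
\end{lemma}

\begin{proof}
Suppose $\ell$ contains two sides, so that $B\subset H_j$. Join their midpoints by an arc through $B$. Together with a segment of $\ell$, this arc bounds a disc $\Delta\subset\overline H_j$. The first crossing $q$ on the segment is the terminal corner of the earlier side. The other line $\ell'$ through $q$ continues along the next side of $B$, so it enters $\Delta$. It cannot cross $B$, so it leaves $\Delta$ at a later point of the segment. This is a parallel bigon.
\end{proof}

\begin{proposition}\label{prop:stalk}
Let $\cF\in\Sh_{\Lambda_\Gamma}(T^2)$, and let $x$ be a point of a region $R$. Then
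\[
\cF_{p(x)}[-2]\cong\Gamma\big(\cXo,\Phi_H(\cF)(d(R))\big).
\]
\end{proposition}

\begin{proof}
Let $\delta$ be the skyscraper sheaf at $p(x)$. By Example \ref{ex:line}, $\Phi_H(\delta)=\cO(-d(R))$. Since $\cF$ is locally constant near $p(x)$, and $G_\phi\cF$ lies in $\Sh_{\Lo}(T^2)$, we have
\[
\cF_{p(x)}[-2]=\Hom(\delta,\cF)=\Hom(\Wr G_\phi\delta,G_\phi\cF)=\Hom(\Phi_H\delta,\Phi_H\cF).
\]
The last step is Proposition \ref{prop:transport}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistent}]
Every open region is contained in $H_j$ or disjoint from it. If $B\subset H_j$ but $\overline B\not\subset H_j$, then by Lemma \ref{lem:oneside} the set $\overline B\cap H_j$ is a closed disc with one side removed. So Lemma \ref{lem:compute} applies. It gives the stated height function, because passing from $B$ to $\overline B$ raises the least $n$ by one exactly for the rays of the sides of $B$. Thus $\Mir_\phi(\cE)\cong K^h_\cE|_{\cXo}$.

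Since $G_\phi\cA_\cE$ is constructible, this complex has proper support. For $\cE$ of rank $r$, it follows that $\det K^h_\cE$ is nonzero and its zero curve avoids the fixed points. So $K^h_\cE$ is injective, and is invertible near the fixed points. A general $\cE$ is an iterated extension of shifts of such local systems, so $K^h_\cE$ is always acyclic near the fixed points. It is therefore the pushforward of its restriction to $\cXo$, which proves (1).

The functor $\Phi_H$ is an equivalence from $\Sh^c_{\Lambda_\Gamma}(T^2)$ to $\Perfp(\cXo)$. By Propositions \ref{prop:alt} and \ref{prop:stalk}, it identifies $\Loc(\Gamma)$ with the complexes $F$ such that $\Gamma(\cXo,F(d(f)))=0$ for all faces $f$. We have just seen that finite rank local systems go to coherent sheaves.

Conversely, suppose $F=\Phi_H(\cA_\cE)$ is a coherent sheaf. Proposition \ref{prop:stalk} gives
\[
\cE_w\cong\Gamma(\cXo,F(d(w))),\qquad \cE_b\cong\Gamma(\cXo,F(d(b)))[1].
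\]
The support of $F$ has dimension at most one. So $\cE_w$ lies in degrees $0$ and $1$, and $\cE_b$ in degrees $-1$ and $0$. These complexes are isomorphic along edges, so $\cE$ lies in degree zero. This proves (2).
\end{proof}

For the converse we use the following result of Beil, Ishii and Ueda \cite[Thm.~1.3]{BIU}. A dimer model whose Newton polygon has nonempty interior contains, as a subgraph, a consistent dimer model with the same Newton polygon.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Proposition \ref{prop:straighten} gives (1)$\Rightarrow$(2). Under (2) no wrapping occurs, so (3) follows from Proposition \ref{prop:alt} and Theorem \ref{thm:ccc}.

Assume (3). Let $\cE$ be nondegenerate of rank one and put $F=\Mir_\phi(\cE)$. Full faithfulness gives $\chi(F,F)=\chi(\Gamma)$, where the left side is the Euler form. Since $G_\psi$ fixes the local system $p_!\bC_{M_\bR}$, equation \eqref{eq:transpose} and Proposition \ref{prop:formula} show that $F|_{T_N}$ is the cone of $K_\cE$.

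The Euler form is constant in families with proper support, so $\chi(F,F)=\chi(F,t^*F)$ for $t\in T_N$. The support of $F$ meets each boundary divisor in a finite set. So for generic $t$ the two supports meet only in $T_N$. There the spectral curve and its translate have intersection number $2\operatorname{Area}(P)$, by Bernstein's theorem \cite{Ber}. Each intersection contributes minus its multiplicity to the Euler form. Hence
\[
\chi(\Gamma)=-2\operatorname{Area}(P).
\]

Let $\Gamma'\subset\Gamma$ be a consistent dimer model with Newton polygon $P$. It also satisfies (3), so $\chi(\Gamma')=\chi(\Gamma)$. Both graphs are connected, so $\Gamma$ is obtained from $\Gamma'$ by attaching trees. As $\Gamma$ has no univalent vertices, $\Gamma=\Gamma'$.
\end{proof}

We finish with the question in \cite[Rem.~5.4]{TWZ}. Let $\Lambda'_\Gamma$ be the union of the microsupports at infinity of the $\cB_b$ and $\cW_w$. The question is whether one can always arrange that $G_\phi$ extends to an equivalence from $\Sh^c_{\Lambda'_\Gamma}(T^2)$ to the constructible mirror of $\mathrm{Perf}(\cX)$.

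\begin{proposition}\label{prop:question}
Let $\Gamma$ be a consistent dimer model whose Newton polygon is neither a triangle nor a parallelogram. Then $\Sh^c_{\Lambda'_\Gamma}(T^2)$ is not equivalent to $\mathrm{Perf}(\cX)$.
\end{proposition}

\begin{proof}
The complement of all the $\overline B_b$ and $W_w$ is locally closed, with one component for each face. Its constant sheaf is an iterated cone on $\bC_{T^2}$, the $\cB_b$ and the $\cW_w$. So the constant sheaf on each of its components is microsupported on $\Lambda'_\Gamma$. Taking Euler characteristics of stalks, we see that the rank of $K_0(\Sh^c_{\Lambda'_\Gamma}(T^2))$ is at least the number of vertices and faces. On a torus this is the number of edges, that is, of zig-zag crossings. Hence the rank is at least $\sum|\det(\beta_\rho,\beta_{\rho'})|$, summed over all unordered pairs of rays.

The rank of $K_0(\cX)$ is the same sum over adjacent pairs only \cite{BH}. If $P$ is neither a triangle nor a parallelogram, it has two sides that are neither adjacent nor parallel. The first sum is then strictly larger.
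\end{proof}

\begin{remark}
The consequence sought in \cite[Rem.~5.4]{TWZ} nevertheless holds after wrapping. By the proof of Lemma \ref{lem:compute}, the mirrors of $\cB_b$ and $\cW_w$ on $\cXo$ are line bundles, for every consistent dimer model and every isotopy from $\Lambda_\Gamma$ to $\Lo$.
\end{remark}

\end{document}
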